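\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\m}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fj}{\mathfrak j}
\newcommand{\Q}{\mathcal Q}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}

\title{Gorenstein local rings of multiplicity at most fourteen are good}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A local ring is good, in the sense of Roos, if the Poincar\'e series of its finitely generated modules are rational with a common denominator. Let $(R,\m)$ be a Gorenstein local ring of residue characteristic different from $2$. We prove that $R$ is a generalized Golod ring of level $2$, hence good, if its multiplicity is at most $14$, or if $\m^4=0$ and $\m^2$ has at most six generators. The bound $14$ is optimal: there are Gorenstein rings of every multiplicity at least $15$ that are not generalized Golod of level $2$. In every multiplicity at least $17$ we construct a Gorenstein ring having a module with irrational Poincar\'e series.
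\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a commutative Noetherian local ring. A finitely generated $R$-module $M$ has the Poincar\'e series
\[
P^R_M(t)=\sum_{i\ge0}\dim_k\operatorname{Tor}^R_i(M,k)\,t^i .
\]
Anick \cite{An} answered a question of Serre and Kaplansky by showing that $P^R_k(t)$ can be irrational, and B{\o}gvad \cite{Bo} found a Gorenstein example. Roos \cite{Ro} calls $R$ \emph{good} if the series $P^R_M(t)$ are all rational with a common denominator, and \emph{bad} otherwise.

The main source of good rings is a theorem of Avramov \cite{Av94}: $R$ is good if it is \emph{generalized Golod of level $l$} for some $l$. This means that the part $\pi^{>l}(R)$ of its homotopy Lie algebra is free. Gorenstein rings are known to be good in codepth at most four \cite{AKM}. Artinian Gorenstein rings are also good if they are compressed of socle degree other than three \cite{RS}, if $\m^4=0$ and there is an exact zero divisor \cite{HS}, or if $\m^2$ has at most two generators \cite{Gu}.

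Avramov \cite[Problem 1]{Av92} asked about rationality over rings of small multiplicity. For the series $P^R_k(t)$ alone, partial results in characteristic zero are in \cite{CJN}. The strongest results I know for all modules are due to Gupta and Shekhar \cite[Theorems 5.2 and 5.4]{GS}. They prove that a Gorenstein ring is generalized Golod of level $2$ if its multiplicity is at most $12$ and its $h$-vector is not $(1,5,5,1)$, or if $\m^4=0$ and $\m^2$ has at most four generators. They also give bad Gorenstein rings, starting at multiplicity $18$.

Assume from now on that $\operatorname{char}k\ne2$. Our first result removes the exceptional $h$-vector and raises both bounds. Here $\mu$ denotes the minimal number of generators.

\begin{theoremx}[Theorem \ref{main}]\label{A}
A Gorenstein local ring $R$ is generalized Golod of level $2$, and hence good, in each of the following cases:
\begin{enumerate}
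\item the multiplicity of $R$ is at most $14$;
\item $\m^4=0$ and $\mu(\m^2)\le6$;
\item $R$ is an Artinian graded algebra defined by quadrics, with $h$-vector $(1,7,7,1)$.
\end{enumerate}
\end{theoremx}

One step of the proof needs no bound on the length.

\begin{theoremx}[Theorem \ref{curv}]\label{B}
An Artinian Gorenstein local ring of embedding dimension $5$ is generalized Golod of level $2$ if $\m^2=a\m$ for some $a\in\m$.
\end{theoremx}

The next result shows that the bound in Theorem \ref{A}(1) is the best possible, and that bad rings appear earlier than was known.

\begin{theoremx}[Theorems \ref{ex15} and \ref{ex17}]\label{C}
\leavevmode
\begin{enumerate}
\item For each $m\ge15$ there is an Artinian Gorenstein $k$-algebra of length $m$ that is not generalized Golod of level $2$.
\item For each $m\ge17$ there is an Artinian Gorenstein $k$-algebra of length $m$ having a module with irrational Poincar\'e series.
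\end{enumerate}
\end{theoremx}

Thus the least multiplicity of a bad Gorenstein ring is $15$, $16$ or $17$. I have not been able to decide which.

The results of \cite{GS} on connected sums reduce Theorem \ref{A} to indecomposable rings, and these need a different method. We view the dual of a partial acyclic closure as a Clifford algebra and bound the degrees in which its homology is generated. Lowering degrees by chain maps goes back to Gulliksen and is used in \cite{Gu,GS}. The role of the socle is as in Levin and Avramov \cite{LA}.

\medskip\noindent
{\bf Outline of the Paper}: Section \ref{pre} collects known results and facts about Clifford algebras. Section \ref{tech} gives a criterion for level $2$ and checks it in three situations. Section \ref{mainsec} proves Theorem \ref{A}, and Section \ref{exsec} contains the examples.

We write $\ell$ for length, and \emph{level $2$} for \emph{generalized Golod of level $2$}.

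\section{Preliminaries}\label{pre}

We follow \cite{Av98} for acyclic closures and homotopy Lie algebras.

\subsection{Generalized Golod rings}
Level $2$ is unaffected by factoring out a regular element of $\m\setminus\m^2$. It is also unaffected by a flat extension $R\to R'$ for which $\m R'$ is the maximal ideal. So in Sections \ref{pre}--\ref{mainsec} we may, and do, take $k$ algebraically closed.

\begin{theorem}\label{known}
Let $R$ be an Artinian Gorenstein local ring.
\begin{enumerate}
\item If $\edim R\le4$ or $\m^3=0$, then $R$ is of level $2$ {\rm(\cite[Theorem 6.4]{AKM}, \cite[Theorem 5.2]{GS})}.
\item A connected sum of two Gorenstein rings of level $2$ is of level $2$ {\rm\cite[Theorem 4.4]{GS}}.
\item $R$ is a connected sum of two rings of smaller length if $\m^3\ne0$ and $(0:\m^2)\not\subseteq\m^2$ {\rm\cite[Theorem 5.1]{GS}}. The same holds if $\m$ has minimal generators $z,y_1,\dots,y_m$, $m\ge2$, with $z^2\ne0$ and all $zy_i=0$ {\rm\cite[Proposition 4.1]{ACLY}}.
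\end{enumerate}
\end{theorem}

Let $\X$ be the acyclic closure of $R$. Let $\Y\subseteq\X$ be obtained from the Koszul complex $K^R$ by adjoining some of the variables of degree $2$.

\begin{theorem}\label{golod}
If $\Ho(\m\Y)\to\Ho(\m\X)$ is injective, then $R$ is of level $2$.
\end{theorem}

Indeed, $\pi(\Y)$ is then free by the Levin--Avramov characterization of Golod algebras \cite[Theorem 2.2]{GS}. Its subalgebra $\pi^{>2}(R)$ is therefore free, as in the proof of \cite[Theorem 4.2]{GS}.

\subsection{Graded Clifford algebras}
Let $V$ be a vector space of dimension $n$. For $U\subseteq V^*$, let $\Gamma U$ be the space of symmetric tensors in $U\otimes U$, viewed as bilinear forms on $V$.

For a subspace $\Q\subseteq\Gamma V^*$, let $B=B(V^*,\Q)$ be the algebra generated by $V^*$ in degree $1$, with the relations $\Q$ and with all squares of linear forms central. It is a Clifford algebra over the polynomial ring $S=\Sym(\Gamma V^*/\Q)$, free of rank $2^n$. A closed point $p$ of $\operatorname{Spec}S$ is a quadratic form on $V^*$, and the fibre $B_p$ is its Clifford algebra.

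For linear forms we write $[a,b]=ab+ba$. Modules are graded right $B$-modules, and their \emph{rank} is $2^{-n}$ times their rank over $S$. An element $w\otimes b$ of a free module $W\otimes B$ has the degree of $b$. We use the following facts.

\begin{enumerate}
\item[(C1)] A subspace $U\subseteq V^*$ generates the subalgebra $B(U,\Q\cap\Gamma U)$, and $B$ is free over it on either side.

\item[(C2)] A nonzero $g\in V^*$ is regular if $g^2\neq0$, and has right annihilator $gB$ if $g^2=0$.

\item[(C3)] The relations of $B$ have degrees $2$ and $3$. So the kernel of the product map $V^*\otimes B\to B$ is generated in degrees at most $2$.

\item[(C4)] Let $\Pi=\langle L_1,L_2\rangle$ be a plane with $\Gamma\Pi\subseteq\Q$, and put $\omega=L_1L_2$. Then $\Pi$ generates a self-injective exterior algebra $\Lambda$. By (C1), $\Ext^1_\Lambda(k,B)=0$, the right annihilator of $\omega$ is $\Pi B$, and that of $\Pi$ is $\omega B$. Also $\Gamma\Pi\otimes B\to\Pi\otimes B\to B$ is exact, and its first map has kernel generated in degree $1$.

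\item[(C5)] Let $N$ be a finite module, free over $S$. Let $\phi:N\to B^c$ be injective on the fibres outside a closed set of codimension $2$. Then $\operatorname{coker}\phi$ has projective dimension at most $1$ over $S$ and is locally free in codimension $1$, so it is torsion-free. Hence any submodule of $B^c$ that contains $\phi(N)$ and has the same rank equals $\phi(N)$. To test injectivity, note that if $p$ is nonzero on $U$, then $U$ contains a unit of $B_p$.

\item[(C6)] If $\Q$ contains no form of rank one, then $B$ is a domain; see \cite{AL}. Indeed, $B$ is the enveloping algebra of a graded Lie algebra whose cochain complex is the Koszul complex of the quadrics $\Q^\perp\subseteq\Sym^2V$. These quadrics have no common zero, so $B$ has finite global dimension and all ranks are integers. A nonzero homogeneous $b$ then generates an ideal of rank $1$, so its annihilator is zero.
\end{enumerate}

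\section{The dual of a partial acyclic closure}\label{tech}

In this section $R$ is Artinian Gorenstein, $n=\edim R\ge2$ and $\soc(R)=(\sigma)$.

\subsection{A criterion for level $2$}
Let $K^R=R\langle X_i\mid\partial X_i=x_i\rangle$ and $\Y=K^R\langle T_j\rangle$. Here the cycles $\partial T_j=\sum_{i,h}a_{jih}x_iX_h$ have independent classes in $\Ho_1(K^R)$.

The complex $C=\Hom_R(\Y,R)$ is $R[\chi_j]\otimes\bigwedge(\xi_i)$. Up to signs, its differential is
\[
\bx=\sum_ix_i\gamma_i,\qquad\gamma_i=(\xi_i\wedge-)+\sum_{j,h}a_{jih}\chi_j\iota_h,
\]
where $\iota_h$ is contraction. The $\gamma_i$ generate a Clifford algebra over $R[\chi_j]$, and $C$ is free of rank one over it; this is Chevalley's construction. So we identify $C$ with that algebra. The differential is left multiplication by $\bx$, and right multiplications are chain maps. They make $\Ho(C)$ a module.

\begin{proposition}\label{crit}
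If $\Ho_1(\Y)^2=0$ and $\Ho(C)$ is generated in degrees at most $2$, then $R$ is of level $2$.
\end{proposition}

\begin{proof}
Let $N$ be the kernel of $\Ho(\m\Y)\to\Ho(\m\X)$. Since $\Y\otimes k\to\X\otimes k$ is injective and $\X$ is acyclic, the long exact sequences show that $N$ embeds in $\Ho(\Y)$.

Homotopy classes of chain maps $\Y\to\X$ correspond to linear forms on $\Y\otimes k$, and these extend to $\X\otimes k$. So every $R$-linear chain endomorphism of $\Y$, of any degree, extends to $\X$ up to homotopy. It therefore preserves $N$. By Matlis duality, $\Hom_R(N,R)$ is a quotient module of $\Ho(C)$. Hence it suffices to prove $N_i=0$ for $i\le2$.

This is clear for $i=0$, and follows from $\m\Ho_1(\Y)=0$ for $i=1$. Let $z=\partial w\in\m\Y_2$ with $w\in\m\X_3$. If $W$ is a variable of degree $3$, then $x_iW$ differs from $X_i\,\partial W$ by a boundary. So we may replace $w$ by an element $w_0+\sum c_jT'_j$, where $w_0\in\Y_3$, $c_j\in K^R_1$, and the $T'_j$ are the variables of degree $2$ outside $\Y$. Since $\partial w\in\Y$, the $c_j$ are cycles. Thus the class of $z$ lies in $\Ho_1(\Y)^2=0$. Now apply Theorem \ref{golod}.
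\end{proof}

\subsection{Rings with $\m^2=x_0\m$}
Let $\m=(x_0,x_1,\dots,x_c)$ with $c=n-1$, and suppose that $\m^2=x_0\m$. Choose $g_{ij}=g_{ji}\in\m$ with $x_ix_j=x_0g_{ij}$ for $1\le i,j\le c$. The elements $x_hg_{ij}-x_jg_{ih}$ lie in $(0:x_0)$, and $\m(0:x_0)\subseteq\soc(R)$. So the formula
\begin{equation}\label{gauss}
\rho(l,i,h,j)\,\sigma=x_l(x_hg_{ij}-x_jg_{ih})=x_0(g_{lh}g_{ij}-g_{lj}g_{ih})
\end{equation}
defines a $4$-linear form $\rho$ on $E=k^c$. It is an \emph{algebraic curvature tensor}: it is a symmetric bilinear form on $\bigwedge^2E$, and its cyclic sum over the last three arguments vanishes (the Bianchi identity). Its \emph{nullity} is $\{a\in E:\rho(a,-,-,-)=0\}$.

Let $B=B(E^*,0)$, with generators $Y=(Y_1,\dots,Y_c)$. Define $\Psi:B^c\to B^c$ by
\[
(\Psi v)_l=\sum_{i,h,j}\rho(l,i,h,j)\,Y_hY_iv_j .
\]

\begin{lemma}\label{tensor}
Let $\rho$ be an algebraic curvature tensor whose nullity has codimension at most $4$. Then $\ker\Psi$ is generated in degrees at most $1$.
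\end{lemma}

\begin{proof}
By (C1) we may assume that the nullity is zero and $2\le c\le4$. The expression $Y_hY_iY_j-Y_jY_iY_h$ is alternating in $h,i,j$, so the Bianchi identity gives $\Psi Y=0$. By (C5), $\ker\Psi=YB$ as soon as $\ker\Psi$ has rank at most $1$.

Suppose that $\rho(-,a,b,-)$ has rank $c-1$ for general $a,b\in E$. At the point $p=ab$, every composition factor of $B_p$ is the two-dimensional module on which $Y_i$ acts as $\left(\begin{smallmatrix}0&a_i\\b_i&0\end{smallmatrix}\right)$. On this module $\Psi$ is the direct sum of $\rho(-,a,b,-)$ and its transpose. Hence $\ker\Psi$ has rank at most $1$.

This settles $c=2$. It also settles $c=3$, because $\rho$ then has rank at least $2$ on $\bigwedge^2E$. So let $c=4$, and suppose that $\rho(-,a,b,-)$ always has rank at most $2$.

We use the following property of the Klein quadric. Let the lines of $\mathbb P^3$ that lie in a given plane of $\mathbb P^5$ cover $\mathbb P^3$. Then they form a two-dimensional family, so the plane lies in the quadric, and it consists of the lines through a point.

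{\bf Case 1}: \emph{$\rho$ is injective on $a\wedge E$ for general $a$.} The $2$-forms $\rho(-,-,a,y)$, $y\in E$, then span a space of dimension $3$, and every $b\in E$ lies in the kernel of a nonzero one. So they have a common kernel vector $a'\ne0$, that is, $\rho(a',-,a,-)=0$. The Bianchi identity puts $a\wedge a'$ in the radical of $\rho$, whence $a'\in ka$. Therefore $\rho$ is alternating, which can happen only in characteristic $3$. At the point $p$ where the $Y_i$ are orthonormal, $(\Psi v)_l$ is a nonzero multiple of $Y_1Y_2Y_3Y_4\,(Y_l\sum_jY_jv_j-v_l)$. So again $\ker\Psi$ has rank at most $1$.

{\bf Case 2}: \emph{every $a\wedge E$ meets the radical of $\rho$.} The lines in the radical cover $\mathbb P^3$, and the nullity is zero. So the radical has dimension at least $4$. Write $\rho=\sum r_{ij}\,\omega_i\otimes\omega_j$ with $2$-forms $\omega_1,\omega_2$. The Bianchi identity reads $\sum r_{ij}\,\omega_i\wedge\omega_j=0$. Since the nullity is zero, $\rho$ has rank $2$, and the Pfaffian does not vanish on the pencil $\langle\omega_1,\omega_2\rangle$.

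If the Pfaffian has two distinct zeros on the pencil, take them as $\omega_1,\omega_2$. Then $r_{12}=0$, and $\Psi$ is the direct sum of two matrices of the case $c=2$.

If it has a double zero $\omega_1$, then $r_{22}=0$. In a suitable basis
\[
\rho=\omega_1\otimes\omega_2+\omega_2\otimes\omega_1,\qquad\omega_1=e^1\wedge e^2,\quad\omega_2=e^3\wedge e^2+e^1\wedge e^4.
\]
Then $\Psi=\left(\begin{smallmatrix}*&\Psi_0\\\Psi_0&0\end{smallmatrix}\right)$, where $\Psi_0$ is the matrix of the case $c=2$ in $Y_1,Y_2$. So $\ker\Psi$ is generated by $Y$ and $(0,0,Y_1,Y_2)$.
\end{proof}

\begin{theorem}\label{curv}
Suppose that $\m^2=x_0\m$ and that the nullity of the tensor \eqref{gauss} has codimension at most $4$. Then $R$ is of level $2$. In particular this holds if $\m^2=x_0\m$ and $\edim R=5$.
\end{theorem}

\begin{proof}
Form $\Y$ by killing the cycles $x_iX_i-g_{ii}X_0$ and $x_iX_j+x_jX_i-2g_{ij}X_0$ for $1\le i<j\le c$. Then $\Ho_1(\Y)$ is spanned by classes from $(0:x_0)X_0$, so $\Ho_1(\Y)^2=0$.

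Let $\mathcal B$ be the Clifford algebra over $R[\chi_{ij}]$ with $[Y_i,Y_j]=2\chi_{ij}$. Put $y=\sum_{i\ge1}x_iY_i$ and $g=\sum_{i,j}g_{ij}\chi_{ij}$, so that $y^2=x_0g$. Then $C=\mathcal B\oplus\xi_0\mathcal B$, with differential
\[
d(u,v)=(yu-gv,\ x_0u-yv).
\]

Consider the subcomplex $C_0=(0:x_0)\mathcal B\oplus0$. Pairing with $x_1,\dots,x_c$ identifies $(0:x_0)/\soc(R)$ with $k^c$. So $\Ho(C_0)$ is $k$ in degree $0$, and is the kernel of the product map $B^c\to B$ in positive degrees. By (C3) it is generated in degrees at most $2$.

The map $(u,v)\mapsto v$ is a quasi-isomorphism from $C/C_0$ to $\mathcal B/x_0\mathcal B$, shifted by one degree. The homology of the latter is $B^c/YB$. The class of $(v_j)\in B^c$ lifts to $(\sum g_{ij}Y_iv_j,\ \sum x_jv_j)$, whose differential is
\[
\Big(\sum_{h,i,j}(x_hg_{ij}-x_jg_{ih})Y_hY_iv_j,\ 0\Big).
\]
By \eqref{gauss}, the connecting map is induced by $\Psi$. Hence $\Ho(C)$ is an extension of $\ker\Psi/YB$, shifted by one, by a quotient of $\Ho(C_0)$. Apply Lemma \ref{tensor} and Proposition \ref{crit}.
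\end{proof}

\subsection{Cubic forms with no derivative of rank one}\label{setting}
For the rest of this section put $\fj=(0:\m^2)$, and assume that
\[
\fj\subseteq\m^2,\qquad n\ge5,\qquad\epsilon:=\ell(\m^2/\fj)\le2.
\]
Since $\ell(\fj)=n+1$, we have $\ell(R)=2n+2+\epsilon$. Also $\epsilon=0$ if and only if $\m^4=0$.

Let $V=\m/\m^2$. Each $y\in(0:\m^3)$ defines a bilinear form $q_y$ on $V$ by $q_y(a,b)\,\sigma=yab$. This identifies $(0:\m^3)/\fj$ with $\Q=(\m^2/\m^3)^*\subseteq\Gamma V^*$.

Form $\Y$ from lifts of a basis of $\ker(\Sym^2V\to\m^2/\m^3)$. Then $C/\m C=B(V^*,\Q)=:B$. We also write $\bx$ for the canonical element of $V\otimes B_1$, and we use the same letter for an element of $B$ and a lift of it to $C$. For $\Q'\subseteq\Q$ put
\[
Z(\Q')=\ker\big(\Q'\otimes B\to V^*\otimes B\big),\qquad q\otimes b\mapsto q(-,\bx)\,b .
\]

\begin{lemma}\label{strands}
\leavevmode
\begin{enumerate}
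\item Every cycle of $C$ lies in $\m C$. Its image $v\in V\otimes B$ satisfies $q(\bx,v)=0$ for all $q\in\Q$.
\item Let $\fj\subseteq\fb\subseteq(0:\m^3)$ be an ideal and $\Q'=\fb/\fj$. There is an exact sequence
\[
0\to H'\to\Ho(\fb C)\to Z(\Q')\to0,
\]
with $H'$ generated in degrees at most $2$. In positive degrees $H'$ is the homology of $\Q'\otimes B\to V^*\otimes B\to B$.
\item If $\Ho(C)$ is generated by cycles of degree at most $2$ lying in $(0:\m^4)C$, then $R$ is of level $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), reduce the cycle condition modulo $\m^2$ and modulo $\m^3$. No nonzero element of $B$ is killed by $V^*$, because $\Q\ne\Gamma V^*$.

For (2), use $\fj/\soc(R)=V^*$, the long exact sequence of $\fj C\subseteq\fb C$, and (C3).

For (3), note that $\Ho_1(\Y)$ is represented by cycles in $\m^2\Y$. Their products lie in $\m^4\Y$ and so pair to zero with $\Ho(C)$. Hence $\Ho_1(\Y)^2=0$, and Proposition \ref{crit} applies.
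\end{proof}

\begin{proposition}\label{cubic}
Suppose that $\epsilon=0$, $n\le7$, and $\Q$ contains no form of rank one. Then $R$ is of level $2$.
\end{proposition}

\begin{proof}
By Lemma \ref{strands} with $\fb=\m$, it suffices to show that $Z=Z(\Q)$ is generated in degree $1$. Here $\Q\cong V$, and $F(a,b,c)=q_a(b,c)$ is a symmetric trilinear form. Write $v\cdot v'=F(v,v',-)$, keeping the order of noncommuting coefficients. Then $Z=\{v\in V\otimes B:\bx\cdot v=0\}$, and $\bx\in Z$.

Every pencil of binary quadratic forms contains a square. So if $U\subseteq V^*$ has dimension at least $2$, the points $p$ that vanish on $U$ have codimension at least $2$. Let $\kappa$ be the rank of $Z$, an integer by (C6). If $\kappa=1$, then $Z=\bx B$ by (C5). Assume that $\kappa\ge2$.

The graded tensor product of four copies of $B$ is a domain by (C6). Let $D$ be its division ring of fractions, and let $D_I\subseteq D$ be generated by the copies indexed by $I$. Let $\bx_1,\dots,\bx_4$ be the four canonical elements. For $y\in V\otimes D$ put $K(y)=\{v\in V\otimes D:y\cdot v=0\}$, and let $K_i=K(\bx_i)$. Any sum of distinct $\bx_i$ defines an embedding $B\to D$, so its space $K$ has dimension $\kappa$. We use two facts.
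\begin{enumerate}
\item[(a)] A proper subspace defined over $D_I$ does not contain $\bx_i$ if $i\notin I$.
\item[(b)] A subspace defined over both $D_I$ and $D_{I'}$ is defined over $D_I\cap D_{I'}=D_{I\cap I'}$.
\end{enumerate}

{\bf Step 1}: \emph{a pencil.} Consider the pencil of matrices $v\mapsto(\bx_1+s\bx_2)\cdot v$, with $s$ a central variable. Its kernel has dimension $\kappa$ for generic $s$, and also at $s=0$ and $s=\infty$. Kronecker's normal form holds over division rings \cite{DR}, and gives right minimal indices $d_1,\dots,d_\kappa$. The matrix is symmetric, and $D$ has an anti-automorphism fixing its entries. So the left minimal indices are the same, and
\[
2\textstyle\sum d_i+\kappa\le n\le7.
\]
The vector $\bx_1+s\bx_2$ is in the kernel and $\bx_2\cdot\bx_1\ne0$, so some $d_i$ equals $1$. Hence all $d_i\le1$, and $j=\sum d_i$ is $1$ or $2$. The normal form now gives $\dim(K_1+K_2)=\kappa+j<n$, and
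\begin{equation}\label{partner}
\text{for each $v_1\in K_1$ there is $v_2\in K_2$ with }\ \bx_2\cdot v_1+\bx_1\cdot v_2=0.
\end{equation}

{\bf Step 2}: \emph{$\kappa=2$, and the sum $K_1+K_2+K_3$ is direct.} Let $\delta$ be the codimension of $K_1+K_2$ in $K_1+K_2+K_3$. By (a), $1\le\delta\le j$.

Suppose that $\delta=j$. Then $K_3\cap(K_1+K_2)=K_3\cap K_1=K_3\cap K_2$. By symmetry the three pairwise intersections coincide, so by (b) they are defined over $k$. But $\bx\cdot a\ne0$ for $0\neq a\in V$. So they vanish, $\kappa=j=2$, and the sum is direct.

Otherwise $j=2$ and $\delta=1$, so $K_1+K_2+K_3$ has dimension $\kappa+3<n$. By (a) it does not contain $K_4$. Hence the three hyperplanes $K_4\cap(K_a+K_b)$ of $K_4$ coincide. By symmetry, $K_i'=K_i\cap(K_a+K_b)$ does not depend on the choice of distinct $a,b\neq i$.

It follows that $K_3'\subseteq K_1'+K_2'$ and $K_1\cap K_2=K_1'\cap K_2'$. So the spaces $K_a'+K_b'$ all coincide and have dimension $\kappa$. By (b) they equal $W\otimes D$ for some $W\subseteq V$. As $K_1'$ is a hyperplane in $W\otimes D$, the nonzero vectors $\bx_1\cdot w$, $w\in W$, all span the same line over $D$. Therefore all forms $q_w$ with $0\ne w\in W$ have the same kernel. This is impossible, since $\dim W\ge2$ and $k$ is algebraically closed.

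{\bf Step 3}: \emph{a linear element of $Z$.} For $v_1\in K_1$, let $v_2\in K_2$ and $v_3\in K_3$ be the vectors given by \eqref{partner}. They are unique by Step 2, and $v_1+v_2\in K(\bx_1+\bx_2)$.

Apply \eqref{partner} to the pair $\bx_1+\bx_2$, $\bx_3$. We obtain $v_3'\in K_3$ with $v_1+v_2+v_3'\in K(\bx_1+\bx_2+\bx_3)$. The latter space has dimension $2$, so it projects isomorphically onto $K_1$. Exchanging the indices $2$ and $3$ shows that $v_3'=v_3$. Consequently
\[
\bx_1\cdot v_2=-\bx_2\cdot v_1,\qquad\bx_3\cdot v_2=-\bx_2\cdot v_3 .
\]

Choose $v_1\notin\bx_1D$ defined over $D_1$. Then $v_3$ is defined over $D_{13}$, and $v_2\notin\bx_2D$. Since $K_1\cap K_3=0$, the matrix on the left of this system has a left inverse over $D_{13}$. Thus
\[
v_2=\sum_\alpha T_\alpha(\bx_2)\,e_\alpha,
\]
with $T_\alpha\in\operatorname{End}_kV$ and with $e_\alpha\in D_{13}$ independent over $k$. Some $T=T_\alpha$ is not scalar, and $\bx\cdot T(\bx)=0$. After subtracting an eigenvalue, we may assume that $T$ is singular.

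The equation $\bx\cdot T(\bx)=0$ says that each form $F(-,T-,c)$ lies in $\Q$. So $F(Ta,b,c)=F(a,Tb,c)$. If $T$ had rank one or corank one, then $q_a$ would have rank one for some $a$ in its image or its kernel, respectively. So both $\ker T^*$ and $\operatorname{im}T^*$ have dimension at least $2$.

The map $(b,b')\mapsto\bx b+T(\bx)b'$ is injective at every $p$ that is nonzero on both of these subspaces. By (C5), $Z=\bx B+T(\bx)B$.
\end{proof}

\subsection{The remaining rings}
We keep the setting of \S\ref{setting}. Let $E\subseteq V$ be the image of $(0:\m^3)$, let $U=E^\perp$, and let $\Q_0$ be the kernel of the map $\Q\to E$, $q_y\mapsto\bar y$. Then $\Q_0=\soc(\m^2/\fj)$ and $\Q_0\subseteq\Gamma U$.

\begin{lemma}\label{shape}
If $\m^5=0$, then $\dim U=\dim\Q_0=\epsilon$. Otherwise $\dim U=\dim\Q_0=1$, and $\m^2/\fj$ has a basis $l^2,l^3$ with $l\in\m$.
\end{lemma}

\begin{proof}
We may assume that $\epsilon>0$. Let $\m^5=0$. The $4$-linear form $abcd$ on $V$ defines a graded Gorenstein algebra with Hilbert function $(1,r,\epsilon,r,1)$, where $r=\dim U$. Macaulay's bound gives $r=\epsilon$, and $\Q_0=\m^2/\fj$.

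If $\m^5\ne0$, then $\m^2/\fj$ is uniserial of length $2$ and $\m^6=0$. The $5$-linear form on $V$ then has Hilbert function $(1,1,1,1,1,1)$. So $\m=(l)+(0:\m^4)$ with $l^5\ne0$. An element $a\in(0:\m^4)$ satisfies $a\m\subseteq(l^3)+\fj$. After subtracting a multiple of $l^2$ from $a$, we have $al\in\fj$. Then $ab\,l^2=(al)(bl)=0$ for all $b\in\m$, so $a\m\subseteq\fj$. Hence $E$ is a hyperplane.
\end{proof}

The next proof adapts the classical differentiation argument of Gordan and Noether \cite{GN}.

\begin{lemma}\label{sing}
Let $\Phi(t)$, $t\in V$, be a linear family of singular symmetric forms on a space $E$ of dimension at most $4$. Then either the $\Phi(t)$ have a common kernel vector, or there are a plane $W\subseteq E$ and $0\ne w\in W^\perp$ such that $\Phi(t)W\subseteq kw$ for all $t$.
\end{lemma}

\begin{proof}
Choose a nonzero polynomial map $e$ with $\Phi(t)e(t)=0$. For general $t$ put $\Sigma=\Phi(V)e(t)\subseteq E^*$. Differentiation gives $\Phi(s)e+\Phi(t)\partial_se=0$, so $\Sigma$ annihilates $\ker\Phi(t)$. In particular $\Phi(s)(e,e)=0$ identically. Differentiating again shows that $\Sigma$ annihilates every $\partial_se$.

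Thus $\Sigma$ annihilates $\Phi(t)^{-1}\Sigma$, which has dimension greater than $\dim\Sigma$. Hence $\dim\Sigma\le1$. If $\Sigma=0$, we have a common kernel vector.

Otherwise $\Phi(s)e(t)=g_t(s)w_t$, with $g_t\ne0$ and $g_t(t)=0$. For general $t,t'$ the forms $g_t,g_{t'}$ are independent, so symmetry gives $w_t(e(t'))=0$. The span $W$ of the $e(t)$ therefore has dimension at least $2$ and is killed by all $w_t$.

Suppose that $w_t$ is not constant up to scalars. Then $\dim W=2$, and the $e(t)$ are dense in $\mathbb P(W)$. So $\Phi(-)e$ has rank at most one for every $e\in W$. But $\Phi(-)(e(t)+e(t'))$ has rank two. So $w_t$ is constant, and any plane in $W$ will do.
\end{proof}

\begin{proposition}\label{degen}
Assume that $n=5$, or that $n=6$ and $\epsilon=0$. If $\epsilon=0$, assume also that $q_z=L\otimes L\neq0$ for some $z\in V$ and $L\in V^*$ with $L(z)=0$. If $\m^2\ne t\m$ for all $t\in\m$, then $R$ is of level $2$.
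\end{proposition}

\begin{proof}
When $\epsilon=0$, redefine $U=kL$, $\Q_0=kq_z$ and $E=U^\perp/kz$. In all cases $\dim E\le4$. The rule $\Phi(t)(\bar y,b)=q_y(t,b)$ defines a linear family of symmetric forms on $E$.

By hypothesis and duality, for each $t\in V$ some nonzero $q_y$ satisfies $q_y(t,-)=0$. For general $t$ it is not in $\Q_0$. When $\epsilon=0$, we also have $L(y)L(t)=q_y(t,z)=0$. So every $\Phi(t)$ is singular, and Lemma \ref{sing} applies.

A common kernel vector gives a form in $(\Q\cap\Gamma U)\setminus\Q_0$. This forces $\dim U=2$ and $\Gamma U\subseteq\Q$. A plane $W$ gives two forms in $\Gamma U'$ that are independent modulo $\Q_0$, where $U'$ is spanned by $U$ and a lift of $w$. So one of two cases occurs.

\smallskip
{\bf Case A}: \emph{there is a plane $\Pi\supseteq U$ such that $\Gamma\Pi$ is spanned by forms $q_y$ with $\bar y\in\Pi^\perp$.}

Let $\fb_0\subseteq\m$ be the preimage of $\Pi^\perp$, and let $\fb=\fb_0\cap(0:\m^3)$. By Lemma \ref{strands}(1), the $\Pi$-coordinates of a cycle of $C$ form a cocycle for $\Ext^1_\Lambda(k,B)$, which is zero by (C4). So every cycle is homologous to one in $\fb_0C$.

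If $\m^5=0$, then $\fb_0=\fb$. Otherwise $\fb_0=\fb+(l^2)$; let $L\in U$ satisfy $L(l)=1$. A cycle congruent to $l^2b$ modulo $\fb C$ has $Lb=0$, as one sees modulo $\fj C$. So $b=Lb'$, and subtracting the boundary of $lb'$ moves the cycle into $\fb C$. In either case $\Ho(\fb C)\to\Ho(C)$ is onto.

Put $\Q'=\fb/\fj$. The space $E'=\Q'/\Gamma\Pi$ has dimension at most $2$. The rule $M(y,y')=q_y(\bx,\bar y')$ defines a symmetric matrix $M$ of linear forms on $E'$. By (C4), $Z(\Q')$ maps onto $\ker M$, with kernel generated in degree $1$. If $\dim E'\le1$, then $\ker M$ is generated in degrees at most $1$ by (C2), and Lemma \ref{strands} finishes the proof.

Let $\dim E'=2$. Then $\Pi=U$ and $\Q'=\Q$. Extend coordinates on $E'$ to linear forms $Y=(Y_1,Y_2)$ on $V$. We have $M=G(Y)+H$, where $G$ is a symmetric trilinear form and $H$ has entries in $U$. The space $\Q$ is spanned by $\Gamma U$ and the two relations
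\begin{equation}\label{rel}
\sum_{j,h}G_{ijh}Y_jY_h+\sum_j[H_{ij},Y_j]=0\qquad(i=1,2).
\end{equation}
Let $\omega$ be the product of a basis of $U$. The boundary $\bx\omega$ lies in $\fb C$ and maps to $Y\omega\in\ker M$. So it suffices to show that $\ker M$ is generated by $Y\omega$ and elements of degree at most $2$.

If $G=0$, this follows from (C1), since $U$ generates an algebra of top degree $2$. Otherwise we change the basis of $E'$ and add elements of $U$ to the $Y_i$. This brings $M$ to one of the forms
\[
M_1=\begin{pmatrix}Y_1&u\\u&Y_2\end{pmatrix},\qquad
M_2=\begin{pmatrix}Y_2+\lambda Y_1&Y_1\\Y_1&u\end{pmatrix},\qquad
M_3=\begin{pmatrix}Y_1&u\\u&u'\end{pmatrix},
\]
with $u,u'\in U$ and $\lambda\in k$.

Consider $M_1$ and $M_2$. If $u=0$, the kernel is generated by $Y$ and $(0,Y_1)$ for $M_2$, and by $(Y_1,0)$ and $(0,Y_2)$ for $M_1$. If $u\ne0$, then \eqref{rel} shows that $Y_1$ is regular, and that $Y_2$ is regular in the case of $M_1$. So a kernel vector $(v_1,v_2)$ with $uv_2=0$ is zero, and the kernel has rank at most $\frac12$. It contains $Yu$. The points $p$ that vanish on $\langle u,Y_1,Y_2\rangle$ have codimension $3$. By (C5), applied to $N=uB$, the kernel is $YuB$.

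Consider $M_3$. If $u\in ku'$, a change of basis makes it diagonal, and (C2) applies. If $u'=0\ne u$, then $[u,Y_1]=0$, and the kernel is generated by $(u,Y_1)$ and $(0,u)$. Finally let $u,u'$ be independent, with $\omega=uu'$, and let $(v_1,v_2)\in\ker M_3$. The second row gives $\omega v_2=0$, so $v_2\in UB$. The first row then gives $Y_1v_1=\omega b$ for some $b$. Multiplying by $uY_1$ yields
\[
Y_1^2\,uv_1=[u,Y_1]\,\omega b.
\]
By \eqref{rel}, $Y_1^2$ and $[u,Y_1]$ are independent linear forms of the polynomial ring $S$. Also $\omega B$ is an $S$-direct summand of $B$. Hence $\omega b=Y_1^2\omega b'$ for some $b'$, and $v_1=Y_1\omega b'$. After subtracting $Y\omega b'$ we have $v_1=0$, and then $v_2\in\omega B$. This completes Case A.

\smallskip
{\bf Case B}: \emph{$\dim U=2$, $\dim U'=3$, and the $\Phi(t)$ have no common kernel vector.}

Here $\m^5=0$ and $U'^\perp=W$. Let $\fb\subseteq\m$ be the preimage of $W$. Then $\Q'=\fb/\fj$ has dimension $4$. It equals $\Q\cap\Gamma U'$, for otherwise $\Q\subseteq\Gamma U'$ and $W$ would lie in the common kernel. So $\Q'$ is orthogonal to two quadrics in three variables. Put $B'=B(U',\Q')$.

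Suppose that the two quadrics form a regular sequence. Then $B'$ is the quadratic dual of the complete intersection that they define. It is therefore Koszul, and $Z(\Q')$ is generated in degree $1$. Moreover $\Ext^1_{B'}(k,B)=0$, because $B'$ contains a central $B$-regular sequence of length $2$. As in Case A, $\Ho(\fb C)\to\Ho(C)$ is onto, and Lemma \ref{strands} applies.

Suppose that they have a common factor. Then $U'=\Pi\oplus kN$, with $\Pi=\langle L_1,L_2\rangle$ and $\Gamma\Pi\subseteq\Q'$. We may take the fourth relation to be $N^2$ or $[L_1,N]$. Put $g=N$ or $g=L_1$ accordingly, so that $g^2=0$, and put $\omega=L_1L_2$. By (C2) and (C4), $Z(\Q')$ is generated in degree $1$. So $\Ho(\fb C)$ is generated in degrees at most $2$.

Choose $a\in\m$ with $\Pi(a)=0$ and $N(a)=1$, and let $\fb_1=\fb+(a)$. By (C4), $\Ho(\fb_1C)\to\Ho(C)$ is onto. By Lemma \ref{strands}(3), it remains to show that the connecting map
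\[
\delta:B=\Ho(\fb_1C/\fb C)\to\Ho(\fb C)
\]
has kernel generated in degrees at most $2$. The fourth relation and Lemma \ref{strands}(1) give $\ker\delta\subseteq gB$.

For $y\in\fb$ we have $q_y(\bx,a)\in kg$. So the cycle $\bx ag$, which represents $\delta(g)$, lies in $(0:\fb)C$. Since $(0:\fb)/\soc(R)=U'$, it gives an element of $U'\otimes B_2$ with product zero. Let $f\in B_2$ be its $N$-coordinate. Then $Nf\in\Pi B$, that is, $\omega Nf=0$. By Lemma \ref{strands}(2) and (C4), $\delta(gb)=0$ if and only if $fb\in gB$.

Put $f_0=\omega$ if $g=N$, and $f_0=NL_2$ if $g=L_1$. The space $B'_2$ is spanned by $gB'_1$, $f_0$ and the two central generators of $B'$. Left multiplication by $\omega N$ kills $gB_1'$ and $f_0$, and is injective on the span of the central generators. In degrees at most $1$ it kills only $kg$. By (C1), $f\in\lambda f_0+gB$ for some $\lambda\in k$.

Now $f_0b\in gB$ if and only if $gf_0b=\pm N\omega b$ is zero. Multiplying by $L_2$ and using $[L_2,N]\ne0$, we see that this is equivalent to $\omega b=0$, hence to $b\in\Pi B$. So $\ker\delta$ is $gB$ or $g\Pi B$, as required.
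\end{proof}

\section{Main results}\label{mainsec}

\begin{theorem}\label{main}
A Gorenstein local ring $R$ is generalized Golod of level $2$, and hence good, in each of the following cases:
\begin{enumerate}
\item the multiplicity of $R$ is at most $14$;
\item $\m^4=0$ and $\mu(\m^2)\le6$;
\item $R$ is an Artinian graded algebra defined by quadrics, with $h$-vector $(1,7,7,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (3) the quadrics have no common zero, so $\Q$ contains no form of rank one. Apply Proposition \ref{cubic}.

In case (1), factor out a minimal reduction of $\m$. We may then assume that $R$ is Artinian of length at most $14$. In case (2), we have $\m^4=0$ and $\ell(\m^2)\le7$. Both conditions pass to the components of a connected sum.

By Theorem \ref{known} and induction on the length, we may assume that $R$ is indecomposable, that $n\ge5$, and that $(0:\m^2)\subseteq\m^2$. Since $\ell(R)=2n+2+\epsilon$, either $n=5$ and $\epsilon\le2$, or $n=6$ and $\epsilon=0$.

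Let $\epsilon=0$. By Proposition \ref{cubic}, we may assume that $q_z=L\otimes L\ne0$ for some $z\in\m$. Suppose that $L(z)\ne0$. Complete $z$ to a minimal generating set of $\m$ by elements $y_i$ with $L(y_i)=0$. Then $zy_i\in\soc(R)=(z^3)$. After subtracting multiples of $z^2$ from the $y_i$, we get $zy_i=0$. This contradicts indecomposability, by Theorem \ref{known}(3). Hence $L(z)=0$.

Now let $\epsilon$ be arbitrary. If $\m^2\ne t\m$ for all $t\in\m$, apply Proposition \ref{degen}. Otherwise $\m^2=x_0\m$ for some $x_0$. For $n=5$, apply Theorem \ref{curv}.

For $n=6$, multiplication by $x_0$ is bijective from $\m/\m^2$ to $\m^2/\m^3$, so $L(x_0)\ne0$. Choose the other generators in $\ker L$, with $x_1=z$. Then $x_1x_i\in\m^3$ for $i\geq1$, so we can choose $g_{1i}\in\m^2$. As $\m^4=0$, formula \eqref{gauss} gives $\rho(1,-,-,-)=0$. The nullity of $\rho$ has codimension at most $4$, and Theorem \ref{curv} applies again.
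\end{proof}

\section{Examples and further remarks}\label{exsec}

Here $k$ is any field of characteristic different from $2$. We define rings by Macaulay's inverse systems, with lower case variables acting on upper case ones by contraction.

The upper case variables form a basis of $\pi^1(R)$. Every polynomial of degree $2$ in the inverse system gives a relation in $\Ext_R(k,k)$: take its quadratic part, and read $AB$ as $[A,B]$ for distinct variables $A,B$ \cite{Sj}. Adding squares of $s$ new variables to the dual generator raises the length by $s$ and affects none of the computations below. So we treat only the lengths $15$ and $17$.

\begin{theorem}\label{ex15}
The Gorenstein algebra $R$ with dual generator
\[
U^2V^2+XPQ+VP^2+UQ^2
\]
has length $15$ and is not of level $2$. There is such an algebra in every length $m\ge15$.
\end{theorem}

\begin{proof}
The inverse system has a basis consisting of the dual generator, its contractions by $u$ and $v$, the six quadrics
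\[
U^2,\quad UV,\quad V^2,\quad PQ,\quad VP+XQ,\quad UQ+XP,
\]
the five variables, and $1$. So $\ell(R)=15$.

In $\pi(R)$ put
\[
a=P^2,\quad b=Q^2,\quad\alpha=[U,a],\quad\beta=[V,b],\quad\theta=[V,a].
\]
The relations and the Jacobi identity give $[a,b]=0$ and
\[
[V,a]+[U,b]=-[[X,Q],P]-[[X,P],Q]=0.
\]
The operators $\operatorname{ad}U$ and $\operatorname{ad}V$ anticommute and have square zero. So $[U,\theta]=[U,\beta]=0$. Applying $\operatorname{ad}U\operatorname{ad}V$ to $[a,b]=0$ now gives
\begin{equation}\label{deg6}
[\alpha,\beta]+[\theta,\theta]=0 .
\end{equation}

We claim that $\alpha,\beta\in\pi^3(R)$ are independent. Let $I$ be the defining ideal of $R$. As functionals on $I$, the elements $a$ and $b$ take the coefficients of $p^2$ and $q^2$, up to sign. The bracket $\pi^1\times\pi^2\to\pi^3$ is dual to the quadratic part of the differential of a minimal model \cite[\S10.2]{Av98}. So a syzygy $\sum l_jf_j=0$ with $f_j\in I$ defines a functional on $\pi^3(R)$, sending $[\xi,\chi]$ to $\pm\sum\xi(l_j)\chi(f_j)$. The syzygies
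\begin{align*}
p\cdot up-u\cdot(p^2-u^2v)-v\cdot u^3&=0,\\
q\cdot vq-v\cdot(q^2-uv^2)-u\cdot v^3&=0
\end{align*}
take the values $(\pm1,0)$ and $(0,\pm1)$ on $(\alpha,\beta)$. This proves the claim.

A product of independent vectors is not a multiple of a square. So \eqref{deg6} is a nontrivial quadratic relation among elements of the lowest degree in $\pi^{>2}(R)$. This Lie algebra is therefore not free.
\end{proof}

The next example uses Roos's idea \cite{Ro} of obtaining bad modules from two commuting free Lie algebras. The new point is that they fit inside the homotopy Lie algebra of a Gorenstein ring of length $17$.

\begin{theorem}\label{ex17}
The Gorenstein algebra $R$ with dual generator
\[
U^3V_2+U^2V_1^2+W(X_1V_1+X_2V_2)
\]
has length $17$ and has a finitely generated module with irrational Poincar\'e series. There is such an algebra in every length $m\ge17$.
\end{theorem}

\begin{proof}
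The inverse system has a basis consisting of the dual generator, its contractions by $u,v_1,v_2$, the six quadrics
\[
U^2,\quad UV_1,\quad UV_2+V_1^2,\quad WV_1,\quad WV_2,\quad X_1V_1+X_2V_2,
\]
the six variables, and $1$. So $\ell(R)=17$.

Let $A$ be the algebra on $U,W,V_1,V_2$ whose relations are the first five quadrics. It maps to $\mathcal E=\Ext_R(k,k)$. It is also the quadratic dual of
\[
R'=k[u,w,v_1,v_2]/(uv_2-v_1^2,\ v_1v_2,\ v_2^2,\ uw,\ w^2),
\]
and there is an evident homomorphism $R'\to R$. The composite $A\to\mathcal E\to\Ext_{R'}(k,k)$ is the inclusion of the diagonal subalgebra \cite{Lo}. Hence $A$ is a Hopf subalgebra of $\mathcal E$.

The algebra $A$ is the enveloping algebra of $\mathfrak a\ltimes\mathfrak f$. Here $\mathfrak f$ is free on $V_1,V_2$, and $\mathfrak a=\langle U,W\mid[U,U]=0\rangle$. The element $W$ acts trivially, and $U$ acts by $V_1\mapsto0$, $V_2\mapsto-V_1^2$. In particular the Hilbert series $H_A(t)$ is rational. The ideal $\mathfrak f'\subseteq\mathfrak a$ generated by $W$ is free on $W$ and $[U,W]$, and it commutes with $\mathfrak f$.

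By Shearer \cite{Sh}, there is a finitely presented graded algebra $\Lambda$, generated in degree $1$, with irrational Hilbert series. Say that it has $g$ generators. For large even $d$, each of $\mathfrak f$ and $\mathfrak f'$ contains $g$ independent elements of degree $d$, and these generate a free Lie subalgebra. So $A$ has a Hopf subalgebra $T\otimes T^{\rm op}$, where $T$ is free on $g$ generators of degree $d$.

With its degrees multiplied by $d$, the algebra $\Lambda$ is a finitely presented module over $T\otimes T^{\rm op}$. A connected graded Hopf algebra is free over its Hopf subalgebras. Hence the induced left $A$-module is finitely presented and has irrational Hilbert series. As $A$ is quadratic, a high truncation $N$ of this module has, after a shift, a linear presentation
\[
A(-1)^{m_1}\to A^{m_0}\to N\to0.
\]

The presentation matrix is a class in $\Ext^1_R(k^{m_0},k^{m_1})$. Let $0\to k^{m_1}\to M\to k^{m_0}\to0$ be the corresponding extension. In the long exact sequence for $\Ext_R(-,k)$, the connecting map has cokernel $\mathcal E\otimes_AN$. Since $\mathcal E$ is free over $A$, counting dimensions gives
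\[
t\,P^R_M(t)=P^R_k(t)\Big((1+t)\frac{H_N(t)}{H_A(t)}-m_0+m_1t\Big).
\]
The factor in parentheses is irrational. So at least one of $P^R_k(t)$ and $P^R_M(t)$ is irrational.
\end{proof}

Three questions remain open.
\begin{enumerate}
\item Is every Gorenstein ring of multiplicity $15$ or $16$ good? By Theorem \ref{ex15}, a proof cannot proceed through level $2$ alone. That theorem does not assert that its ring is bad.
\item Does Theorem \ref{main}(2) hold for $\mu(\m^2)=7$? It fails for $\mu(\m^2)=8$, by \cite[Theorem 5.4]{GS}.
\item Does Theorem \ref{main} hold in residue characteristic $2$?
\end{enumerate}

\end{document}
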